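# On the position and shape of the effective mobility edge in a 1D lattice with long-range correlated disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the weak-disorder inverse localisation length of a Gaussian tight-binding chain at and around a step of the power spectrum, where a mobility edge was predicted by Izrailev and Krokhin. For disorder strength $\lambda$, we prove that the step becomes a universal, strictly positive crossover of width $\lambda^2$, displaced by a multiple of $\lambda^2\log(1/\lambda)$. There is no transition at the predicted energy, and the second-order formula is wrong there by a factor of two.

## Introduction

To second order in the disorder strength $\lambda$, the inverse localisation length $\gamma$ of a 1D chain is proportional to the power spectrum of the potential at twice the wave number. Izrailev and Krokhin [1] concluded that a step in this spectrum produces a mobility edge. Kozlov [2] tested this numerically for a Gaussian potential with predicted edges $E=\pm1$. He found signs of an edge and asked whether it is exact.

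Formal fourth-order calculations [3, 4, 5] indicate that $\gamma$ only drops from order $\lambda^2$ to order $\lambda^4$. They do not describe the edge itself, because the fourth-order coefficient diverges there [4]. The rigorous expansions [6, 7] need summable correlations, which excludes a step. I know of no earlier determination of $\gamma$ at the edge.

For the chain of [2] we prove that, uniformly on compact subsets of $(-2,2)$,
$$
\gamma_\lambda(E)=\lambda^2\left[\frac{3}{4-E^2}\,F\!\left(\frac{E_c-|E|}{\sqrt3\,\lambda^2}\right)+o(1)\right],\qquad
E_c=1-\frac{\sqrt3}{16\pi}\lambda^2\log\Big(1+\frac3{\lambda^4}\Big).\tag{1}
$$
The function $F$ is continuous and strictly positive. It satisfies $F(-\infty)=1/8$ and $F(y)\sim1/(32\pi y)$ as $y\to+\infty$. A corresponding law holds for a general step.

The proof combines a scaling limit of the transfer matrix with a finite-size bound that is uniform in $\lambda$. For independent potentials the scaling limit is due to Kritchevski, Valkó and Virág [8]. Ours needs a divergent counterterm, and we use the rough path method of Lyons and Davie [9, 10]; see [11] for other such counterterms. Spectral averaging over one Gaussian mode was used in [12]. The positivity proof adapts an argument of Furstenberg [13].

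## 1. Chain with a step in the power spectrum: the Hamiltonian

We consider
$$H_{nm}=\lambda V_n\delta_{nm}+\delta_{n,m+1}+\delta_{n,m-1},$$
where $V$ is a centred stationary Gaussian sequence with covariance
$$c(r)=\langle V_0V_r\rangle=\int_{-\pi}^{\pi}S(\theta)e^{ir\theta}\frac{d\theta}{2\pi}.$$
Throughout, the even, $2\pi$-periodic function $S$ is *bounded, and continuous and positive at $\theta=0$*. The chain of [2] has $\lambda=d$ and
$$S(\theta)=\tfrac34\,\mathbf 1_{\{|\theta|<2\pi/3\}},\qquad |\theta|\le\pi.\tag{2}$$

We write $|\cdot|$ for vector and operator norms and $\|\cdot\|_p$ for the $L^p$ norm over disorder. Moment bounds are meant for every $2\le p<\infty$, with constants depending on $p$.

The transfer matrix $T_{m,n}$ maps $(\psi_m,\psi_{m-1})$ to $(\psi_n,\psi_{n-1})$ for solutions of $H\psi=E\psi$. We set
$$\gamma_\lambda(E)=\lim_{n\to\infty}n^{-1}\langle\log|T_{0,n}|\rangle .$$

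For $0<k<\pi$ define a corrected dispersion law
$$
E_\lambda(k)=2\cos k+\frac{\lambda^2R_\lambda(k)}{2\sin k},\qquad
R_\lambda(k)=\int_{-\pi}^{\pi}\frac{S(2k+\theta)\sin\theta}{\lambda^4+4\sin^2(\theta/2)}\,\frac{d\theta}{2\pi}.\tag{3}
$$
The kernel in $R_\lambda$ has $L^1$ norm $O(\log\frac1\lambda)$ and total variation $O(\lambda^{-2})$. On compact subsets of $(0,\pi)$ we therefore have $R_\lambda=O(\log\frac1\lambda)$, and $E_\lambda$ is Lipschitz uniformly in $\lambda$.

## 2. Transfer matrix over $\lambda^{-2}$ sites: the scaling limit

We first need a matrix form of the standard rough path estimates. For an interval $[s,t]$ we write $h=t-s$.

**Lemma 1.** Let $(\ell,\alpha)=(2,\frac25)$ or $(3,\frac3{10})$. Let $U_{st}$ and $Z^0_{st}=I,Z^1_{st},\dots,Z^\ell_{st}$ be continuous matrix functions of $0\le s\le t\le L$ with
$$U_{st}=U_{\tau t}U_{s\tau},\qquad Z^j_{st}=\sum_{i=0}^jZ^{j-i}_{\tau t}Z^i_{s\tau}\qquad(s\le\tau\le t).\tag{4}$$
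Put $P=\sum_jZ^j$ and $K=\sup_{j\ge1,\,s<t}h^{-\alpha}|Z^j_{st}|^{1/j}$. Suppose that $U_{st}-P_{st}=o(h^{6/5})$ uniformly.

(a) There are absolute constants $c_0,C$ such that $|U_{st}-P_{st}|\le C(Kh^\alpha)^{\ell+1}$ whenever $Kh^\alpha\le c_0$. For all $s,t$ we have $\log|U_{st}|\le C(1+LK^{1/\alpha})$.

(b) For a partition of $[s,t]$ of mesh $\delta\to0$, the ordered product of the matrices $P$ equals $U_{st}+O(\delta^{1/5})$, uniformly for bounded $K$.

(c) If the $Z^j$ are random and $\|Z^j_{st}\|_p\le C(Ah^\beta)^j$ for some $\beta>\alpha$, then $\|K\|_p\le C_LA$.

*Proof.* (a) Let $\eta(h)$ be the supremum of $|U-P|$ over intervals of length at most $h$, and let $\omega=Kh^\alpha\le1$. Applying (4) at the midpoint gives
$$\eta(h)\le C\omega^{\ell+1}+\big(2+C\omega+\eta(h/2)\big)\eta(h/2).$$
The bound $\eta(h)\le C_1\omega^{\ell+1}$ holds for small $h$ by hypothesis. Since $2^{\alpha(\ell+1)}=2^{6/5}>2$, it passes from $h/2$ to $h$ provided $C_1$ is large and $\omega\le c_0$. For the second claim, cut $[s,t]$ into pieces with $\omega\le c_0$.

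(b) Write each factor as $U-(U-P)$ and expand. The remainders have total norm $O(\delta^{1/5})$, and every product of consecutive $U$'s is bounded by (a).

(c) Let $M_n$ be the maximum of $|Z^j|^{1/j}$ over $j$ and over dyadic intervals of level $n$. Then $\|M_n\|_p\le CA2^{n/p-n\beta}$. An interval with dyadic endpoints splits into at most two dyadic intervals of each level. Hence (4) gives $K\le C\sum_n2^{n\alpha}M_n$. Take $p$ large. ∎

**The lattice model.** Let
$$E=E_\lambda(k)-2\lambda^2y\sin k,\qquad g=\frac1{4\sin^2k}.\tag{5}$$
Expand $(\psi_n,\psi_{n-1})$ in the basis $(e^{\pm ikn},e^{\pm ik(n-1)})$. One step multiplies the coefficients by $I+i(w_n+\lambda^2\kappa)A_n$, where
$$
w_n=\lambda\sqrt g\,V_n,\qquad \kappa=y-gR_\lambda(k),\qquad
A_n=\begin{pmatrix}1&e^{-2ikn}\\-e^{2ikn}&-1\end{pmatrix}.
$$
Since $A_n^2=0$, this step is the flow of
$$dU=(dX+D\,dt)\,U\tag{6}$$
over $[\lambda^2n,\lambda^2(n+1)]$, with $\dot X=i\lambda^{-2}w_nA_n$ and $D=i\kappa A_n$. Call the flow $U^\lambda_{st}$. At grid times it equals $T$ up to uniformly bounded changes of basis at the two ends.

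**The continuum model.** Fix $b>0$ and $a_\pm\ge0$, and set $a(\xi)=a_\pm$ for $\pm\xi>0$. Let $B$ be a Brownian motion with $\langle B_t^2\rangle=bt$, and let $W$ be an independent standard circular complex white noise. Put
$$
q_\Lambda(t)=\int_{|\xi|<\Lambda}e^{i\xi t}\sqrt{\frac{a(\xi)}{2\pi}}\,dW(\xi),\qquad
\kappa_\Lambda=y-\frac{a_+-a_-}{4\pi}\log(1+\Lambda^2).
$$
Let $U^\Lambda$ be the Stratonovich flow of (6) with $\sigma=\mathrm{diag}(1,-1)$ and
$$X=\begin{pmatrix}iB&Q\\ \bar Q&-iB\end{pmatrix},\qquad \dot Q=q_\Lambda,\qquad D=i\kappa_\Lambda\sigma .$$
The lattice $X$ has the same form, and we use the letters $B,Q$ for it too. Both flows consist of matrices $\begin{pmatrix}u&v\\ \bar v&\bar u\end{pmatrix}$ with $|u|^2-|v|^2=1$ and norm $|u|+|v|$.

In both models set
$$Z^1_{st}=X_t-X_s,\qquad Z^2_{st}=\int_s^t\big(dX_\tau\,Z^1_{s\tau}+D\,d\tau\big).$$
The hypotheses of Lemma 1 hold pathwise with $\ell=2$. On the lattice $U-P=O(h^2)$. In the continuum, factoring out $e^{iB\sigma}$ leaves an ordinary differential equation, and $U-P=O(h^{3\beta})$ for every $\beta<\frac12$.

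**Lemma 2.** (a) In both models, for $h\le L$,
$$\|Z^1_{st}\|_p\le Ch^{1/2},\qquad\|Z^2_{st}\|_p\le Ch(1+|\log h|).$$
This is uniform in $\lambda\le\frac12$ and $\Lambda\ge1$, and locally uniform in $k$ and $y$. By Lemma 1, $K$ and $\sup_{s,t}\log|U_{st}|$ therefore have uniformly bounded moments on any interval of length $L$.

(b) As $\Lambda\to\infty$, $U^\Lambda_{st}$ converges in probability. The limit $U_{st}$ is a function of the increments on $[s,t]$ of $B$ and of the limiting $Q$.

(c) Let $\lambda\to0$, let $k\to k_0\in(0,\pi)$, and let $y$ converge to a finite limit. Suppose that $gS(0)\to b$ and that $gS(2k+\lambda^2\xi)\to a(\xi)$ for $\xi\neq0$. Suppose also that $k_0\ne\pi/2$ or $a\equiv0$. Then $U^\lambda_{0L}\to U_{0L}$ in law.

*Proof.* We use a standard Gaussian fact. If the covariance operator has norm at most $C$, then a centred quadratic form has $L^2$ norm at most $\sqrt2\,C$ times the Hilbert–Schmidt norm of its kernel. Its other $L^p$ norms are comparable.

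Since $S$ and $a$ are bounded, $\|Z^1\|_p\le Ch^{1/2}$ and $\|Z^2-\langle Z^2\rangle\|_p\le Ch$.

*The mean of $Z^2$.* On a grid interval with $h=\lambda^2N$,
$$Z^2=-\sum_{m<n}w_nw_mA_nA_m+i\lambda^2\kappa\sum_nA_n .$$
The first row of $A_nA_m$ is $(1-e^{-2ik(n-m)},\ e^{-2ikm}-e^{-2ikn})$. Summing geometric series at fixed $n-m$, and using $c\in\ell^2$, bounds the off-diagonal mean by
$$C\lambda^2\sum_{r<N}|c(r)|+C\lambda^2|\kappa|\le C\lambda h^{1/2}+C\lambda^2\log\tfrac1\lambda .\tag{7}$$
For $h\ge\lambda^2$ this is $O(h(1+|\log h|))$, and it tends to zero with $\lambda$. By (4), incomplete steps at the ends of an interval contribute terms of the same size. Inside a single step, $Z^2=i\kappa hA_n$ obeys (a) directly.

The entry $\langle Z^2\rangle_{11}$ has real part $\frac12\langle|Q_t-Q_s|^2-(B_t-B_s)^2\rangle$. Its imaginary part is
$$
yh+g\lambda^2\int_{-\pi}^{\pi}S(2k+\theta)\left[\frac{N\sin\theta-\sin N\theta}{4\sin^2(\theta/2)}-\frac{N\sin\theta}{\lambda^4+4\sin^2(\theta/2)}\right]\frac{d\theta}{2\pi},
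$$
where the first fraction equals $\sum_{r<N}(N-r)\sin r\theta$. Put $\theta=\lambda^2\xi$. Then $\lambda^4$ times the bracket converges to
$$J_h(\xi)=\frac{h\xi-\sin h\xi}{\xi^2}-\frac{h\xi}{1+\xi^2}.$$
It is dominated by
$$C\Big(h^2+\frac{h|\xi|}{1+\xi^2}\Big)\ \text{ for }|\xi|\le\frac1h,\qquad C\Big(\frac1{\xi^2}+\frac h{|\xi|(1+\xi^2)}\Big)\ \text{ for }|\xi|>\frac1h .$$
This majorant has integral $O(h(1+|\log h|))$. The correction in (3) has thus cancelled the logarithmic divergence.

In the continuum the off-diagonal mean vanishes and the real part has the same expression. The imaginary part is $yh+\int_{|\xi|<\Lambda}aJ_h\,d\xi/2\pi$. This proves (a).

*Convergence of $Z^1$.* In (b), $Z^1$ converges in every $L^p$. In (c), each covariance is an integral of $S$ against two Dirichlet kernels. After rescaling about its centre, each kernel is dominated by $C/(1+|\xi|)$.

The covariances of types $BB$ and $Q\bar Q$ therefore converge to the continuum ones. Those of types $BQ$ and $QQ$ tend to zero, because their kernels concentrate at distinct points among $0,\pm2k_0$ modulo $2\pi$. If $a\equiv0$, then $Q\to0$ anyway. Together with dominated convergence above, this also shows that $\langle Z^2\rangle$ has the same limit in both models.

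*Convergence of $Z^2$ and $U$.* Cut $[s,t]$ into $M$ equal parts. By (4),
$$Z^2_{st}=\sum_{i>j}Z^1_iZ^1_j+\sum_iZ^2_i .$$
The kernel of the last sum is supported on diagonal blocks, so its variance is at most $Ch^2/M+o(1)$. Hence $Z^2-\langle Z^2\rangle$ is uniformly approximated by centred polynomials in increments of $X$.

It follows that finite collections of $(Z^1,Z^2)$ converge in $L^2$ in (b), and in law to the same limit in (c). Since $K$ is tight, Lemma 1(b) transfers both statements to $U$. ∎

By stationarity and subadditivity we may define the **crossover function**
$$F(y)=F(y;a_-,a_+,b)=\lim_{L\to\infty}L^{-1}\langle\log|U_{0L}|\rangle .$$
Lemma 1(a) and the moments of $K$ also give the following estimate, first for $U^\Lambda$ and then for $U$:
$$\mathbb P\big(|U_{0t}-I-Z^1_{0t}|>t^{3/4}\big)=O(t^p)\quad\text{as }t\to0,\text{ for every }p.\tag{8}$$

## 3. Mean logarithm of the transfer matrix: the finite-size criterion

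Lemma 2 concerns chains of length $L\lambda^{-2}$, whereas $\gamma_\lambda$ refers to the infinite chain. The next bound allows the two limits to be exchanged.

**Lemma 3.** For $E$ in a compact subset of $(-2,2)$, small $\lambda$, and all $n\ge\lambda^{-2}+2$,
$$0\le\langle\log|T_{0,n}|\rangle-n\gamma_\lambda(E)\le C,$$
with $C$ independent of $n$, $\lambda$ and $E$.

*Proof.* The lower bound is subadditivity. Put $T^-=T_{1-n,1}$ and $T^+=T_{1,n+1}$. For the upper bound it suffices to show
$$\langle\log|T^+T^-|\rangle\ge2\langle\log|T_{0,n}|\rangle-C\tag{9}$$
and then to double $n$ repeatedly.

Let $\phi,\psi$ be the solutions with $\Phi=(\phi_1,\phi_0)=T^-e_i$ and $\Psi=(\psi_1,\psi_0)=(T^+)^{-1}e_j$, where $e_1,e_2$ is the standard basis. Set
$$G=G_{ij}=\frac{\phi_0\psi_0+\phi_1\psi_1}{\phi_1\psi_0-\phi_0\psi_1}.$$
For a real potential,
$$|G+i|=\frac{|\Phi||\Psi|}{|\det(\Phi,\Psi)|}\ge\frac{|\Phi||\Psi|}{|T^+T^-|}.$$
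For one of the four choices of basis vectors, $|\Phi||\Psi|\ge\frac12|T^-||T^+|$. So (9) follows if $\langle\log|G+i|\rangle\le C$ for each choice.

*Isolating one mode.* Let $\chi_m=(\sin(\lambda^2m)/\lambda^2m)^2$ and $f=\lambda\chi$. Then $\sum f_m^2\asymp1$, and $\hat f$ is supported in $|\theta|\le2\lambda^2$, where $S\asymp1$. Thus $\nu=\int|\hat f|^2S^{-1}d\theta/2\pi\asymp1$.

Let $\zeta$ be the linear functional of $V$ whose coefficients have Fourier transform $\hat f/(\nu S)$. Then $\langle\zeta^2\rangle=1/\nu$ and $\langle\zeta V_m\rangle=f_m/\nu$. Hence $V'=V-\zeta f$ is independent of $\zeta$.

Fix $V'$ and consider $G(z)$ for the potential $\lambda V'+z\lambda^2\chi$. The true potential corresponds to $z=\zeta$.

*Averaging over the mode.* For $\operatorname{Im}z>0$, summing the difference equation gives
$$
\operatorname{Im}(\phi_1\bar\phi_0)=-\lambda^2\operatorname{Im}z\sum_{m=1-n}^0\chi_m|\phi_m|^2<0,\qquad
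\operatorname{Im}(\psi_1\bar\psi_0)=\lambda^2\operatorname{Im}z\sum_{m=1}^n\chi_m|\psi_m|^2>0.\tag{10}
$$
With $\mu=\phi_1/\phi_0$ and $\mu'=\psi_1/\psi_0$ we have $G=(\mu-\mu')^{-1}+(1/\mu'-1/\mu)^{-1}$. Hence $\operatorname{Im}G>0$.

The function $\log|G(z)+i|$ is therefore positive and harmonic, so it dominates the Poisson integral of its boundary values. For every real $x$, the density of $\zeta$ is at most $C(1+x^2)$ times the Poisson kernel at $x+i$. Averaging over $x$ with the law of $\zeta$, we get
$$\langle\log|G(\zeta)+i|\rangle\le C\big\langle(1+\zeta^2)\log(1+|G(\zeta+i)|)\big\rangle.\tag{11}$$

*The bound at $z=\zeta+i$.* Normalise $\Phi$ and $\Psi$ to unit length. Then $|G|\le1/|\det(\Phi,\Psi)|$, and $|\det(\Phi,\Psi)|$ is the distance from $\Phi$ to the line $\mathbb C\Psi$.

The form $\operatorname{Im}(x_1\bar x_0)$ is 1-Lipschitz on the unit ball and nonnegative on that line. By (10), the distance is at least
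$$\lambda^2\sum_{m=1-n}^0\chi_m|\phi_m|^2\ge cM^{-2},\qquad M=\max_{-\lambda^{-2}\le m\le0}|T_{m,1}|.$$
Here $T$ is computed with the potential $\lambda V+i\lambda^2\chi$.

Choose $k$ with $E_\lambda(k)=E$, so that $y=0$ in (5). The imaginary potential adds only a bounded term to $D$, so Lemma 2(a) still holds. Thus $\log M$ has bounded moments, and the right side of (11) is bounded. ∎

## 4. Results

**Theorem 1.** Let $0<k_0<\pi$, and let $S$ have one-sided limits $S_\pm$ at $2k_0$. Assume that $k_0\neq\pi/2$ or $S_\pm=0$. Put
$$a_\pm=\frac{S_\pm}{4\sin^2k_0},\qquad b=\frac{S(0)}{4\sin^2k_0},\qquad F(\pm\infty)=\frac{a_\pm}2 .$$
Suppose that $\lambda\to0$, $E\to2\cos k_0$, and
$$\frac{E_\lambda(k_0)-E}{2\lambda^2\sin k_0}\to y\in[-\infty,\infty].$$
Then $\lambda^{-2}\gamma_\lambda(E)\to F(y)$. The function $F$ is continuous on $[-\infty,\infty]$, and it is constant if $a_+=a_-$.

*Proof.* Under the hypotheses of Lemma 2(c), Lemma 3 gives
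$$\big|L\lambda^{-2}\gamma_\lambda-\langle\log|U^\lambda_{0L}|\rangle\big|\le C$$
with $C$ independent of $L\ge2$. By Lemma 2(a) and (c), the mean converges to $\langle\log|U_{0L}|\rangle$. Letting $L\to\infty$ gives $\lambda^{-2}\gamma_\lambda\to F$. Taking $k=k_0$ settles the case of finite $y$.

Suppose next that $a$ is constant. Then $Q$ is a complex Brownian motion, so the matrices $U$ on disjoint intervals are independent. The law of $(u,v)$ is invariant under $v\mapsto e^{i\varphi}v$, because $W$ is circular.

The product of two consecutive matrices has first entry $u'u+v'\bar v$. The average of $\log|u'u+e^{i\varphi}v'\bar v|$ over $\varphi$ is $\log|u'u|$. So $\langle\log|u_{0t}|\rangle$ is additive in $t$, and
$$F=\frac1{2t}\big\langle\log(1+|v_{0t}|^2)\big\rangle\quad\text{for every }t>0.$$
Letting $t\to0$ and using (8) gives $F=a/2$.

Now let $y=\pm\infty$. Solve $E_\lambda(k)=E$ with $\pm(k-k_0)>0$ and $k\to k_0$. Since $E_\lambda$ is uniformly Lipschitz, $(k-k_0)/\lambda^2\to\pm\infty$. Lemma 2(c) then applies with the constant density $a_\pm$, and the limit is $a_\pm/2$.

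For continuity, let real $y_j\to y$. Choose $\lambda_j\to0$ so fast that $\lambda_j^2y_j\to0$ and that $\lambda_j^{-2}\gamma_{\lambda_j}$ at the parameter $y_j$ is within $1/j$ of $F(y_j)$. The convergence just proved gives $F(y_j)\to F(y)$. ∎

The profile thus depends on $S$ only through three numbers. The next theorem describes its shape.

**Theorem 2.** Let $a_++a_->0$.

(i) $F(y)>0$ for every real $y$.

(ii) If $a_+=0$, then $F(y)\sim a_-b/(2\pi y)$ as $y\to+\infty$.

(iii) As $\varepsilon\to0$,
$$\varepsilon^{-2}F(y;\varepsilon^2a_-,\varepsilon^2a_+,b)\to\frac{a_++a_-}4+\frac{a_+-a_-}{2\pi}\arctan\frac yb .$$

In the proof, $\langle\cdot\rangle_W$ is the average over $B$ at fixed $W$. At fixed $W$, the matrices $U$ on disjoint intervals are independent.

*Proof of (i).* A matrix $M$ acts on the unit circle by $z\mapsto(uz+v)/(\bar vz+\bar u)$. It acts unitarily on $L^2$ of the circle, with normalised measure, by
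$$\mathcal R(M)f=(f\circ M^{-1})\,|(M^{-1})'|^{1/2}.$$
We have $(\mathcal R(M)1,1)\ge|M|^{-1}$.

Fix $t>0$ and put $\mathcal P_j=\langle\mathcal R(U_{jt,(j+1)t})\rangle_W$. Then $\langle|U_{0,nt}|^{-1}\rangle_W\le\prod_{j<n}\|\mathcal P_j\|$. Jensen's inequality gives $tF\ge-\langle\log\|\mathcal P_0\|\rangle$.

Suppose that $F=0$. Then $\|\mathcal P_0\|=1$ for almost every $W$. For such $W$ there are unit vectors $f_n,f_n'$ with $\langle\|\mathcal R(U_{0t})f_n-f_n'\|^2\rangle_W\to0$. Weak limits of $|f_n|^2$ and $|f_n'|^2$ along a subsequence give probability measures $\nu,\nu'$ such that
$$M\nu=\nu'\quad\text{for all }M\in\Sigma_W,\tag{12}$$
where $\Sigma_W$ is the support of the conditional law of $U_{0t}$.

Add the drift $\varphi/\delta$ to $B$ on $[0,\delta]$. By the Cameron–Martin theorem the resulting matrix still lies in $\Sigma_W$ almost surely. It equals $U_{\delta t}U'_{0\delta}$, where $U'$ has parameter $y+\varphi/\delta$.

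Rescale $[0,\delta]$ to $[0,1]$ and let $\delta\to0$. By Lemma 2(a), the data of $U'$ satisfy $Z^1\to0$ and $Z^2\to i\varphi h\sigma$, and $K$ is tight, all uniformly in $\Lambda$. Lemma 1(b) gives $U'_{0\delta}\to e^{i\varphi\sigma}$ in probability. Also $U_{\delta t}\to U_{0t}$ by (8).

Hence $U_{0t}e^{i\varphi\sigma}\in\Sigma_W$ almost surely. Using $[t-\delta,t]$ instead gives $e^{i\varphi\sigma}U_{0t}\in\Sigma_W$. Taking all rational $\varphi$ in (12) shows that $\nu$ and $\nu'$ are both uniform.

So $U_{0t}$ preserves the uniform measure, which means that $v_{0t}=0$ almost surely. For small $t$ this contradicts (8), because $Q_t-Q_0$ is Gaussian with variance $(a_++a_-)t/2$. ∎

*Proof of (ii) and (iii).* In case (ii), let $\Delta\sim2y$ be the large root of $y=\frac\Delta2-\frac{a_-}{2\pi}\log\Delta$, and put $\varepsilon=\Delta^{-1/2}$. In case (iii), put $\Delta=2y$ and let $a(\xi)$ include the factor $\varepsilon^2$. Fix a block length $L$, on which constants may depend unless stated otherwise.

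*Step 1: a rotating frame.* Write $U^\Lambda_{0t}=e^{i(B_t+\Delta t/2)\sigma}\tilde U_{0t}$. Let $\sigma_\pm$ be the upper and lower off-diagonal matrix units. Then
$$\partial_t\tilde U=(\tilde q\sigma_++\bar{\tilde q}\sigma_-+i\tilde\kappa\sigma)\tilde U,\qquad\tilde q=q_\Lambda e^{-i\Delta t-2iB_t},\qquad\tilde\kappa=\kappa_\Lambda-\Delta/2 .$$
Redefine $Z^1,Z^2,Z^3$ by $Z^j_{ss}=0$ and
$$\partial_tZ^j_{st}=(\tilde q\sigma_++\bar{\tilde q}\sigma_-)Z^{j-1}_{st}+i\tilde\kappa\sigma Z^{j-2}_{st},$$
where $Z^0=I$ and $Z^{-1}=0$. Lemma 1 applies with $\ell=3$. We claim that, for all large $\Lambda$,
$$\|Z^1_{st}\|_p\le C\varepsilon,\qquad\|Z^j_{st}\|_p\le C\omega^j,\qquad\omega=\varepsilon^{3/8}h^{5/16}=\varepsilon(h/\varepsilon^2)^{5/16}.\tag{13}$$

*Step 2: proof of (13).* Consider case (ii), with $\Lambda\ge\Delta^2$, and condition on $B$.

The conditional means of $Z^1$ and $Z^3$ vanish, since they are odd in $W$. That of $Z^2$ is diagonal, with first entry
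$$\int_0^h(h-x)\Gamma(x)\,dx+i\tilde\kappa h+\int_0^h\Gamma(x)\Theta(x)\,dx,\tag{14}$$
where
$$\Gamma(x)=e^{-i\Delta x}\langle q_\Lambda(x)\bar q_\Lambda(0)\rangle=a_-\frac{e^{-i\Delta x}-e^{-i(\Delta+\Lambda)x}}{2\pi ix},\qquad
\Theta(x)=\int_s^{t-x}\big(e^{-2i(B_{\tau+x}-B_\tau)}-1\big)d\tau .$$
By the choice of $\Delta$, the first two terms of (14) sum to
$$a_-\int_{-\Delta-\Lambda}^{-\Delta}\frac{1-e^{i\xi h}}{\xi^2}\frac{d\xi}{2\pi}+O(h\varepsilon^2).$$
This is $O(\omega^2)$, because $|1-e^{i\xi h}|\le2|\xi h|^{5/8}$.

Extend $\Theta$ by zero outside $[0,h]$. Then $\|\Theta(x)-\Theta(x')\|_p\le Ch|x-x'|^{1/2}$. Splitting the next integral at $x=\delta\le1$ gives
$$\int\Big\|\frac{\Theta(x+\delta)}{x+\delta}-\frac{\Theta(x)}x\Big\|_pdx\le Ch\delta^{3/8}.$$
Apply this with $\delta$ equal to the half-period of each exponential in $\Gamma$. The last term of (14) is then $O(h\Delta^{-3/8})=O(\omega^2)$ in $L^p$.

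For the fluctuations we use the Gaussian inequality [14]
$$\|\Phi-\langle\Phi\rangle\|_p\le C_p\big\|\,|\nabla\Phi|\,\big\|_p,$$
valid for polynomials $\Phi$ of a white noise. At fixed $B$, the gradient of $Z^j_{st}$ in $W$ has norm at most $C\sum_\pm\|\Pi f_\pm\|_{L^2(d\tau)}$. Here $\Pi$ is the Fourier projection on $|\xi|\ge\Delta$, and
$$f_\pm(\tau)=\mathbf 1_{[s,t]}(\tau)\,e^{\mp2iB_\tau}\sum_{i+i'=j-1}Z^i_{\tau t}\,\sigma_\pm\,Z^{i'}_{s\tau}.$$
We argue by induction on $j$. If $h\le\varepsilon^2$, dropping $\Pi$ gives the bound $Ch^{1/2}\omega^{j-1}\le C\omega^j$.

If $h>\varepsilon^2$, use the following consequence of Plancherel's formula:
$$\|\Pi f\|_{L^2}^2\le C\varepsilon^{-2}\int_0^{\varepsilon^2}\|f(\cdot+\delta)-f\|^2_{L^2}\,d\delta .$$
Over a time $\delta\le\varepsilon^2$, the phase $e^{\mp2iB}$ changes by $O(\varepsilon)$ in $L^p$. By (4), the factors $Z^1$ and $Z^2$ change by $O(\varepsilon)$ and $O(\varepsilon^2)$. The endpoints of $[s,t]$ contribute $C\varepsilon\sup_\tau\|f(\tau)\|_p$. Up to constants, the resulting $L^p$ bounds are:

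| $j$ | size of $f$ | interior increment of $f$ | fluctuation of $Z^j$ |
|---|---|---|---|
| 1 | $1$ | $\varepsilon$ | $\varepsilon$ |
| 2 | $\varepsilon$ | $\varepsilon$ | $\varepsilon h^{1/2}$ |
| 3 | $\omega^2$ | $\varepsilon\omega^2+\varepsilon^2$ | $\varepsilon\omega^2+\varepsilon^2h^{1/2}$ |

In this range $\varepsilon\le\omega$ and $\varepsilon h^{1/2}\le\omega^2$, so (13) follows.

In case (iii), $Z^j$ equals $\varepsilon^j$ times its value at $\varepsilon=1$. It therefore suffices to show $\|Z^j\|_p\le Ch^{5j/16}$ at $\varepsilon=1$. The fluctuations are bounded as above, without $\Pi$.

For the mean (14), we still have $|\Gamma(x)|\le C/x$, so the last term is $O(h^{3/2})$. Removing the factor $e^{-i\Delta x}$ changes the first two terms by $O(h^2)$. They are then $O(h(1+|\log h|))$, as in Lemma 2. This completes the proof of (13).

*Step 3: one block.* Lemma 1(c) gives $\|K\|_p\le C\varepsilon^{3/8}$. So the expansion in Lemma 1(a) holds on all of $[0,L]$, outside an event of probability $O(\varepsilon^p)$ for every $p$.

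Let $u,v$ be the entries of $U^\Lambda_{0L}$, and put $\rho=\bar v/\bar u$ and $Y=\int_0^L\tilde q\,dt$. Since $Z^2$ is diagonal and $|\rho|<1$,
$$\|\rho-\bar Y\|_p=O(\varepsilon^{9/8}),\qquad\|u/\bar u-e^{2iB_L+i\Delta L}\|_p=O(\varepsilon^{3/4}),\qquad\|Y\|_p=O(\varepsilon).\tag{15}$$
The moments of $\log|U^\Lambda_{0L}|$ are bounded. By Fatou's lemma all these bounds persist at $\Lambda=\infty$, where we now work.

Put $\zeta=2b-i(\xi-\Delta)$ and
$$\tilde a=\int a(\xi)\frac{4b}{|\zeta|^2}\frac{d\xi}{2\pi}\asymp\varepsilon^2 .$$
Using $\langle e^{-2i(B_t-B_s)}\rangle=e^{-2bh}$, we find
$$\langle|Y|^2\rangle=\int2a\operatorname{Re}\Big(\frac L\zeta-\frac{1-e^{-\zeta L}}{\zeta^2}\Big)\frac{d\xi}{2\pi}=(L+O(1))\,\tilde a,$$
$$\|\langle Y\rangle_W\|_2^2=\int a\,\Big|\frac{1-e^{-\zeta L}}\zeta\Big|^2\frac{d\xi}{2\pi}=O(\tilde a).$$
The constants in these two formulas do not depend on $L$.

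*Step 4: many blocks.* Let $u_j,\rho_j$ refer to the block $[jL,(j+1)L]$. Take $z_0$ uniform on the circle and independent of the noise, and set
$$z_{j+1}=\frac{u_j}{\bar u_j}\,\frac{z_j+\bar\rho_j}{1+\rho_jz_j}=\frac{u_j}{\bar u_j}z_j+O(|\rho_j|).$$
The average of $\log|\bar vz_0+\bar u|$ over $z_0$ is $\log|u|$. Therefore
$$LF=\lim_{n\to\infty}\frac1n\sum_{j<n}\Big\langle-\tfrac12\log(1-|\rho_j|^2)+\log|1+\rho_jz_j|\Big\rangle.\tag{16}$$

At fixed $W$, the $j$-th block is independent of $z_j$. For $l=1,2$ this gives
$$\langle z_{j+1}^l\rangle_W=\langle(u_j/\bar u_j)^l\rangle_W\,\langle z_j^l\rangle_W+O(\langle|\rho_j|\rangle_W).$$
Take $L\ge1$ with $e^{-2bL}\le\frac14$. By (15), the multiplier has modulus at most $\frac12$, outside an event of probability $O(\varepsilon^p)$. Hence
$$\sup_j\|\langle z_j^l\rangle_W\|_2\le C\sqrt{L\tilde a}+o(\varepsilon),$$
with $C$ independent of $L$. Conditional independence and the Cauchy–Schwarz inequality now give
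$$|\langle\rho_jz_j\rangle|\le C\sqrt L\,\tilde a+o(\varepsilon^2),\qquad\langle\rho_j^2z_j^2\rangle=O(\varepsilon^3).$$

Expand the logarithms in (16). The event $|\rho_j|>\frac12$ is negligible, because it has probability $O(\varepsilon^p)$ and both logarithms have bounded moments. We obtain
$$\big|LF-\tfrac12L\tilde a\big|\le C\sqrt L\,\tilde a+o(\varepsilon^2).$$
Letting $\varepsilon\to0$ and then $L\to\infty$ shows that $F\sim\tilde a/2$.

In case (ii), $\tilde a=\frac{a_-}\pi\arctan\frac{2b}\Delta\sim\frac{a_-b}{\pi y}$. In case (iii), $\varepsilon^{-2}\tilde a=\frac{a_++a_-}2+\frac{a_+-a_-}\pi\arctan\frac yb$. ∎

We now return to the chain (2). Kozlov measures an eigenvector $\psi$ of the $N$-site chain by the number of covered sites,
$$N^*(\psi)=\frac{\sum_x|\psi_x|^2}{\max_x|\psi_x|^2},$$
and calls states delocalised if $N^*$ grows in proportion to $N$.

**Theorem 3.** For the chain (2), formula (1) holds with $F(y)=F(y;\frac14,0,\frac14)$. In particular,
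$$\gamma_\lambda(\pm1)\sim\lambda^2/8.$$
Fix $A>0$ and $0<\delta<1$, and let $I=\{E:\ E_c-A\lambda^2\le|E|\le2-\delta\}$. For all sufficiently small $\lambda$, we have $\gamma_\lambda\ge c\lambda^2$ on $I$ with $c=c(A,\delta)>0$. Moreover, almost surely,
$$\max\{N^*(\psi):\ \psi\text{ has its eigenvalue in }I\}=o(N)\qquad(N\to\infty).$$

*Proof.* Since $V$ and $-V$ have the same law, $\gamma_\lambda$ is even. By compactness it suffices to check (1) along sequences $E\to2\cos k_0\ge0$.

If $k_0\ne\pi/3$, then $S$ is continuous at $2k_0$. Theorem 1 gives the limit $3/(8(4-E^2))$ for $E>1$ and $0$ for $E<1$, in agreement with (1).

If $k_0=\pi/3$, then $a_-=b=\frac14$ and $a_+=0$. The kernel in (3) has primitive $\frac12\log(\lambda^4+2-2\cos\theta)$. Integrating over $(-4\pi/3,0)$ gives
$$R_\lambda(\pi/3)=-\tfrac3{16\pi}\log(1+3\lambda^{-4}),$$
so $E_\lambda(\pi/3)=E_c$. This proves (1). At $E=1$ the argument of $F$ tends to $-\infty$. The lower bound on $I$ follows from Theorem 2(i) and the continuity of $F$ on $[-\infty,\infty)$.

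Now let $\psi$ be a real eigenvector with $\max|\psi|=1$. For $n<x\le N-n$ put $T^-=T_{x-n,x}$, $T^+=T_{x,x+n}$ and $\Psi=(\psi_x,\psi_{x-1})$. Both $T^+\Psi$ and $(T^-)^{-1}\Psi$ have norm at most $\sqrt2$.

Insert between $T^+$ and $T^-$ the projections on $\Psi$ and on its orthogonal complement. This gives $|\Psi|\,|T^+T^-|\le\sqrt2(|T^+|+|T^-|)$, and so
$$|\psi_x|^2\le\eta_n(x,E):=\min\Big\{1,\ \frac{2(|T^+|+|T^-|)^2}{|T^+T^-|^2}\Big\}.$$
The sequence $V$ is ergodic and $\gamma_\lambda>0$ on $I$. By the Furstenberg–Kesten theorem, $\langle\eta_n(x,E)\rangle\to0$ for each $E\in I$.

Fix $\epsilon>0$. By continuity in $E$, each point of $I$ has a neighbourhood and an $n$ for which $\langle\sup\eta_n\rangle<\epsilon$, the supremum being over that neighbourhood. Cover $I$ by finitely many such neighbourhoods and apply Birkhoff's theorem in $x$. This gives $\limsup_N\max N^*/N\le\epsilon$ almost surely. ∎

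At weak disorder, then, there is no mobility edge at $E=\pm1$ or anywhere in the crossover window. This holds both for the localisation length and for the criterion of [2]. The drop of $\gamma$ takes place at
$$|E|=1-\frac{\sqrt3}{4\pi}\lambda^2\log\frac1\lambda+O(\lambda^2).$$

Since this displacement is much larger than the width, the energies $\pm1$ lie on the upper plateau. There the second-order expression $\lambda^2\sum_rc(r)\cos(2kr)/(8\sin^2k)$ gives $\lambda^2/16$, which is half the true value. Formula (1) also shows that $\gamma$ is not constant on $1<|E|<2$, so the energy dependence of $N^*$ noted in [2] does not conflict with it.

Several questions lie outside these results. At a fixed energy with $|E|<1$, formula (1) gives only $\gamma=o(\lambda^2)$. Strong disorder is not treated. I do not know whether $F$ is monotone or has a closed form.
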